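# Fibered barcode queries in cubic space and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The augmented arrangement of Lesnick and Wright returns the $k$ bars of a two-parameter persistence module along a generic query line in time $O(\log m+k)$. For input of size $m$, its size and construction time are $O(m^5)$. We reduce both to $O(m^3)$, deterministically and over any field, with the same query time for all lines. We also prove a trade-off: for every $\varepsilon>0$, query time $O(\log m+k^{1+\varepsilon})$ is possible with polynomially subcubic size and construction time.

## 1. Introduction

Let $M\neq0$ be a finitely presented $\mathbb R^2$-indexed persistence module over a field $K$. As in [LW15], $M$ is given as the homology of a three-term complex of free modules with $m$ basis elements in total. This covers presentations and, up to a constant factor, the homology of bifiltrations of size $m$.

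For a line $L$ of slope in $[0,\infty]$, let $M^L$ be the restriction of $M$ to $L$. The problem is to preprocess $M$ so that the barcode of $M^L$ can be reported quickly. We use three further parameters:

- $k=k(L)$ is the number of bars of $M^L$.
- $b=\max_L k(L)$, so $1\le b\le m$.
- $\kappa=\kappa_x\kappa_y\le m^2$, where $\kappa_x$ and $\kappa_y$ count the distinct $x$- and $y$-coordinates of the grades in a minimal presentation.

As in [LW25], we work on the real RAM with unit-cost field operations. Fix any $\omega\in(2,3)$ such that $n\times n$ matrices over $K$ can be multiplied in time $O(n^\omega)$. Strassen's algorithm suffices for the cubic bounds.

### Previous results

The main theorem of Lesnick and Wright [LW15, Theorems 1.3 and 1.4] gives a data structure, the *augmented arrangement*, with
$$\text{size } O(m\kappa^2),\qquad \text{construction time } O\big(m^3\kappa+(m+\log\kappa)\kappa^2\big).$$
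A query along a generic line takes time $O(\log\kappa+k)$. For other lines, $k$ is replaced by the number of bars along a perturbed line. Their updated treatment [LW25] has the same bounds, and to my knowledge these are the best known for this query time. In the worst case, size and construction time are both of order $m^5$.

Without preprocessing, one barcode takes time $O(m^\omega)$ [MS25]. Signed representations of the rank invariant have size $O(m^3)$ [CDMW23, MP21] and can be computed in time $O(m^3)$ [CDMW23]. However, restricting one directly to a line means processing up to $m^3$ terms, nearly all of which cancel.

### New results

**Theorem 1.** *Fix $0\le\alpha<1$. There is a deterministic data structure with*
$$\text{size } O(m^2b^{1-\alpha}),\qquad \text{construction time } O\big(m^\omega+m^2b^{1-(3-\omega)\alpha}\big)$$
*that returns the barcode of $M^L$, for every line $L$ of slope in $[0,\infty]$, in time*
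$$O\big(\log m+k^{1+(\omega-1)\alpha}\big).$$
*The same holds for $\alpha=1$, with size $O(m^2\log 2b)$.*

The worst-case orders compare as follows.

| | size | construction | query |
|---|---|---|---|
| [LW15, LW25] | $m^5$ | $m^5$ | $\log m+k$ (generic lines) |
| $\alpha=0$ | $m^3$ | $m^3$ | $\log m+k$ |
| $0<\alpha<1$ | $m^{3-\alpha}$ | $m^{3-(3-\omega)\alpha}$ | $\log m+k^{1+(\omega-1)\alpha}$ |
| $\alpha=1$ | $m^2\log m$ | $m^\omega$ | $\log m+k^\omega$ |

**Corollary 2.** *Query time $O(\log 2\kappa+k)$ for all lines is possible with size $O(b\min(m,\kappa)^2)$ and construction time $O(m^\omega+m^2b)\subseteq O(m^3)$. If $\kappa\le m/\log m$, the structure can also be built in time $O(m^\omega\kappa^{3-\omega})$.*

Thus the construction bound improves by a factor of at least $\kappa$ for every $\kappa$, and the size and query bounds are never worse. For $\kappa\le m$ the main gain is in construction time.

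Section 7 shows that the augmented arrangement can really have size $\Omega(m^5)$, and that its templates can contain $\Omega(m^3)$ distinct pairs. It also shows that any encoding of the fibered barcode needs $\Omega(m^2)$ bits. I do not prove a cubic lower bound for arbitrary data structures.

### Method

The proof has three steps.

1. A recursion over boxes of birth grades gives the trade-off, and a constant-time test for whether two steps of a lattice path are paired (Section 4).
2. We store the pairings of only $O(m^2)$ lines. Every query is within $O(m)$ constant-time corrections of a stored line (Section 5).
3. We partition the space of lines into cells on which a free resolution cancels down to size $O(k+1)$. This makes the query time depend on $k$ (Section 6).

The use of the dual plane comes from [LW15]. That a persistence pair depends only on its two steps is known from [CEM06, MP21]. We also use the kernel bases of [BLL23], cancellation as in [FK19], hierarchical cuttings [Ch93], and the idea of charging search costs to the output [Ch86].

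## 2. Tools

**Matrix reduction.** The *pivot* of a nonzero column is its last nonzero row. To *reduce* a matrix $A$ is to find an invertible upper triangular $V$ such that the nonzero columns of $AV$ have distinct pivots. With $O(n)$ rows and columns, this takes time $O(n^\omega)$ [MS25]. Inverses and maximal invertible submatrices can be found within the same bound; see [DPS17].

**Resolutions.** A minimal free resolution $0\to F_2\to F_1\to F_0\to M\to0$ has $O(m)$ basis elements and can be computed from our input in time $O(m^\omega)$ [DLM26].

**Duality.** Until Section 6.3, query lines have the form $L:y=\sigma x+\tau$ with $\sigma>0$. We identify $L$ with the point $(\sigma,\tau)$. We parametrize $L$ by its $y$-coordinate, called *time*. The first time at which $L$ dominates $p\in\mathbb R^2$ is
$$\theta_L(p)=\max(\sigma p_1+\tau,\;p_2).$$
The *dual line* of $p$ is $p^*=\{(\sigma,\tau):\sigma p_1+\tau=p_2\}$.

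A *cell* is a relatively open convex polygon, segment or point of constant complexity, possibly unbounded. A line *crosses* a cell if it meets the cell without containing it. If $p^*$ does not cross a cell, then $\sigma p_1+\tau-p_2$ has constant sign on it. In that case $L\mapsto\theta_L(p)$ is affine on the cell.

**Lemma 3 (cutting tree).** *There is an integer constant $\rho\ge2$ with the following property. Given a multiset of $N$ lines and $1\le r\le N$, one can build in time $O(Nr)$ a tree of cells, of bounded degree and depth $\lceil\log_\rho r\rceil$, such that:*

- *the root is $\{\sigma>0\}$, and the children of each internal cell partition it;*
- *there are $O(\rho^{2\ell})$ cells at depth $\ell$, each crossed by at most $N/\rho^\ell$ lines.*

*Proof.* Chazelle's theorem [Ch93] gives a hierarchy of possibly unbounded open triangles with these bounds, together with their lists of crossing lines. Its root is the plane, and children partition their parent up to boundaries. Repeated and degenerate lines are handled by the usual symbolic perturbation. We only need to add the boundaries.

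A triangle at depth $\ell-1$ is the disjoint union of its child triangles and $O(1)$ open segments and points. Each such segment is crossed by at most $N/\rho^{\ell-1}$ lines. Inductively, so is each segment that is itself a cell at depth $\ell-1$. Cut each segment of either kind at the $\rho$-quantiles of its crossing points. This gives at most $\rho$ open segments, each crossed by at most $N/\rho^\ell$ lines. These segments and all points become cells at depth $\ell$; a point is its own only child.

The number of segments at depth $\ell$ satisfies $s_\ell\le\rho s_{\ell-1}+O(\rho^{2\ell})$, so $s_\ell=O(\rho^{2\ell})$. The same bound follows for points. With linear-time selection, the extra time is $\sum_\ell O(N\rho^\ell)=O(Nr)$. Finally, intersect all cells with $\{\sigma>0\}$. ∎

## 3. Pairings along lattice paths

In Sections 3–5, $A$ is any matrix whose rows and columns, called *items*, have labels in $\mathbb R^2$. It need not be the matrix of a graded homomorphism. Let $n$ be the number of items. By adding zero columns with existing labels, we assume that $n$ is a power of two.

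Sort the label coordinates as $x_1\le\dots\le x_n$ and $y_1\le\dots\le y_n$, breaking ties arbitrarily. Each item receives a *rank label* in $\{1,\dots,n\}^2$. No two rank labels share a first coordinate or a second coordinate.

For $z\in\{0,\dots,n\}^2$, let $G_z$ be the span of the unit vectors of the rows with rank label $\le z$. Let $R_z$ be the span of the columns with rank label $\le z$. For arbitrary grid vertices $a,z$, put
$$\beta(a,z)=\dim(G_a\cap R_z).$$

A *path* is a lattice path from $(0,0)$ to $(n,n)$ with unit steps right and up. An item *enters* at the first step whose endpoint dominates its rank label. At most one item enters at each step.

To define the *pairing* of a path, order the rows and columns by entry, reduce, and pair each nonzero column with its pivot row. The pivot of a nontrivial combination of the nonzero reduced columns is the last pivot involved. Hence, for any vertices $a,z$ of the path,
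$$\beta(a,z)=\#\{\text{pairs whose row has entered by }a\text{ and whose column has entered by }z\}.\tag{1}$$
For steps $e=(a^-,a)$ and $f=(z^-,z)$, define
$$\mu(e,f)=\beta(a,z)-\beta(a^-,z)-\beta(a,z^-)+\beta(a^-,z^-).\tag{2}$$
By (1), on any path containing both steps, $\mu(e,f)=1$ if a row entering at $e$ is paired with a column entering at $f$, and $\mu(e,f)=0$ otherwise. We therefore also regard a pairing as a set of pairs of steps.

A line $L$ determines a path $\pi_L$ as follows. Give the $i$-th right step the time $\sigma x_i+\tau$, and the $j$-th up step the time $y_j$. Merge the two sequences, putting right steps first in ties. This takes time $O(n)$. An item with label $p$ enters at time $\theta_L(p)$. The $i$-th right step has height
$$\lambda_i(L)=\#\{j:y_j<\sigma x_i+\tau\}.\tag{3}$$

Suppose that $A$, graded by $\theta_L$, presents a one-parameter module. By the standard persistence algorithm, the pairing of $\pi_L$ gives its barcode. The bars are the nonempty intervals $[\theta_L(g),\theta_L(c))$ for pairs $(g,c)$, and $[\theta_L(g),\infty)$ for unpaired rows $g$.

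## 4. A recursion over boxes

A *family* in a vector space $W$ is a collection $(v_c)_{c\in C}$ of vectors with grades $\operatorname{gr}(c)\in\{1,\dots,n\}^2$, no two of which share a first coordinate or a second coordinate. In particular $|C|\le n$. The family *generates* the subspaces
$$V_z=\operatorname{span}\{v_c:\operatorname{gr}(c)\le z\}.$$

**Lemma 4.** *Suppose $\dim W\le d$, where $1\le d\le2n$. In time $O(nd^{\omega-1})$ one can compute:*

*(a) for a given subspace $U\subseteq W$, a family generating the subspaces $V_z\cap U$;*

*(b) a table of size $O(nd)$ that decides whether $\dim V_z\ge s$ in constant time, for any $z$ and $s$.*

*Proof.* Let $\phi(u)=\sum_c u_cv_c$, and let $Z=\phi^{-1}(U)\subseteq K^C$. For $u\ne0$, its *$x$-leader* and *$y$-leader* are the indices in its support with the largest first and second grade coordinate, respectively. Let $\operatorname{gr}(u)$ be the join of the grades in its support.

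Call a basis $B$ of $Z$ *doubly echelon* if its $x$-leaders are distinct and its $y$-leaders are distinct. In a linear combination of such vectors, the largest leader of either kind cannot cancel. Thus
$$\{u\in B:\operatorname{gr}(u)\le z\}\ \text{ is a basis of }\ Z\cap K^{\{c\,:\,\operatorname{gr}(c)\le z\}}.\tag{4}$$

Two reductions produce a doubly echelon basis [BLL23]. First reduce the matrix of $K^C\to W/U$ with its columns in $x$-order. This gives a kernel basis with increasing $x$-leaders. Then reduce this basis with its rows in $y$-order, which preserves the $x$-leaders.

To get the stated running time, we do this in batches. Process $C$ in $x$-order, $d$ indices at a time. Maintain a working set $S$, initially empty, whose vectors are independent modulo $U$. For each batch:

1. Add the batch to $S$, so that $|S|\le2d$.
2. Compute a doubly echelon basis of $Z\cap K^S$, and append it to $B$.
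3. Delete the $y$-leaders of this basis from $S$.

Every nonzero vector of $Z\cap K^S$ has one of these $y$-leaders, so step 3 restores independence. The total time is $O((n/d)d^\omega)$, including the computation of $\phi(u)$ for all $u\in B$.

The $y$-leaders in $B$ are distinct, because a deleted index never returns. Each $x$-leader belongs to the current batch, because the previous working set was independent modulo $U$. So the $x$-leaders in $B$ are distinct too. At the end, $|B|=|C|-|S|\ge\dim Z$. Hence $B$ is a doubly echelon basis of $Z$.

By (4), the vectors $\phi(u)$ with grades $\operatorname{gr}(u)$, for $u\in B$, form the family required in (a).

For (b), take $U=0$. By (4),
$$\dim V_z=\#\{c:\operatorname{gr}(c)\le z\}-\#\{u\in B:\operatorname{gr}(u)\le z\}.$$
Put
$$Y_i=\{\operatorname{gr}(c)_2:\operatorname{gr}(c)_1\le i\}\setminus\{\operatorname{gr}(u)_2:u\in B,\ \operatorname{gr}(u)_1\le i\}.$$
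The second set is contained in the first, as one sees by taking $y$-leaders. Hence $\dim V_{(i,j)}=|Y_i\cap[1,j]|$, and in particular $|Y_i|\le d$. Each $Y_i$ arises from $Y_{i-1}$ by at most one insertion and one deletion. So all $Y_i$ can be written as sorted arrays in time $O(nd)$. A test compares $j$ with the $s$-th entry of $Y_i$, if there is one. ∎

For a box $I=[a^-,a]$ of grid vertices, put $W^I=G_a/G_{a^-}$. A basis is given by the *rows of $I$*, those whose rank label is $\le a$ but not $\le a^-$. Thus $\dim W^I$ is at most the sum of the side lengths of $I$.

For every grid vertex $z$, let $R^I_z$ be the image of $G_a\cap R_z$ in $W^I$. If $p\in I$, then $G_{a^-}\subseteq G_p\subseteq G_a$, so the modular law gives
$$R^I_z\cap(G_p/G_{a^-})=\big((G_p\cap R_z)+G_{a^-}\big)/G_{a^-}.\tag{5}$$
This space has dimension $\beta(p,z)-\beta(a^-,z)$.

Let $J=[p^-,p]$ be a sub-box of $I$. By (5), we obtain $R^J_z$ by intersecting $R^I_z$ with $G_p/G_{a^-}$ and projecting to $G_p/G_{p^-}$. So Lemma 4(a) turns a family generating $R^I$ into a family generating $R^J$.

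**Proposition 5.** *Let $t\le n$ be a power of two. In time $O(n^3/t^{3-\omega})$ one can build a structure of size $O(n^3/t)$ that returns the pairing of any path in time $O(n\log n+nt^{\omega-1})$.*

*Proof.* **Construction.** For the whole grid, the columns of $A$ generate $R^I$. Repeatedly divide each box into four, computing families as above, until the side length is $t$. The boxes of side $s$ cost
$$(n/s)^2\cdot O(ns^{\omega-1})=O(n^3/s^{3-\omega})$$
in total. Since $\omega<3$, the sum over $s=n,n/2,\dots,t$ is $O(n^3/t^{3-\omega})$.

For each box of side $t$, store its family, indexed by both grade coordinates, and the table of Lemma 4(b). This takes space $(n/t)^2\cdot O(nt)$.

**Query.** Cut the path $\pi$ after each step that raises a coordinate to a multiple of $t$. This gives $2n/t$ pieces, each contained in a box of side $t$. Consider one piece and its box $I$.

As $z$ runs along all of $\pi$, the spaces $R^I_z$ increase. Each step brings in at most one family vector, so the dimension jumps by one at each of at most $2t$ steps. Find these steps by binary search with the table, in time $O(t\log n)$. The vectors brought in at the jumps up to $z$ form a basis of $R^I_z$.

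Use these vectors, in order, as the columns of a matrix. Order its rows, which are the rows of $I$, by entry along $\pi$. For a vertex $p$ of the piece, $G_p/G_{a^-}$ is spanned by the rows of $I$ that have entered by $p$. Reduce this matrix in time $O(t^\omega)$.

As in (1), the number of resulting pairs with row entered by $p$ and column entered by $z$ is the dimension of the space (5). That dimension is $\beta(p,z)-\beta(a^-,z)$. The second term does not depend on $p$, so it cancels in the double difference (2). Hence, for steps $e$ of the piece, the small matrix has exactly the pairs $(e,f)$ with $\mu(e,f)=1$.

Doing this for all pieces gives the pairing of $\pi$ in the stated time. ∎

## 5. Linear query time in cubic space

**Proposition 6.** *In time and space $O(n^3)$ one can build a structure that returns the pairing of $\pi_L$, for any $L$, in time $O(n)$.*

*Proof.* **Evaluating $\mu$.** Run the construction above with $t=1$. Each of the $O(n^2)$ possible steps $e=(a^-,a)$ is a degenerate sub-box of a unit square. In time $O(n)$ per step, compute a family for $R^e$ and its table. Since
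$$\dim R^e_z=\beta(a,z)-\beta(a^-,z)\in\{0,1\},$$
two lookups give any value $\mu(e,f)$.

**Flips.** Store a path as an array of steps, each with a pointer to its partner if it has one. A *flip* replaces two consecutive steps $e_1,e_2$ around a unit square by the other two sides $e_3,e_4$. We claim that the pairing can be updated in constant time.

Pairs between unchanged steps are unaffected, because $\mu$ does not depend on the path. For an unchanged step $f$, formula (2) telescopes to give
$$\mu(e_1,f)+\mu(e_2,f)=\mu(e_3,f)+\mu(e_4,f),$$
and likewise with the two arguments exchanged. So $f$ is paired with $e_3$ or $e_4$ exactly when it was paired with $e_1$ or $e_2$. There are at most two such steps $f$. It suffices to evaluate $\mu$ on all ordered pairs among these steps and $e_3,e_4$. This proves the claim.

**Moving between paths.** A path is determined by the nondecreasing sequence $\lambda$ of heights of its right steps. Its $i$-th right step is at array position $i+\lambda_i$.

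To pass from $\lambda$ to $\lambda'$, first raise $\lambda_i$ to $\max(\lambda_i,\lambda_i')$ for $i=n,\dots,1$. Then lower it to $\lambda_i'$ for $i=1,\dots,n$. Make all changes one unit at a time. The sequence stays nondecreasing, so each change is a flip. We can therefore convert the pairing of $\lambda$ into that of $\lambda'$ in time
$$O\Big(n+\sum_i|\lambda_i-\lambda_i'|\Big).$$

**Sample lines.** Apply Lemma 3 to the multiset of $n^2$ lines $(x_i,y_j)^*$, with $r=n$. This takes time $O(n^3)$. If $L$ and $L'$ lie in the same cell of depth $\ell$, then (3) gives
$$\sum_i|\lambda_i(L)-\lambda_i(L')|\le n^2/\rho^\ell,$$
because only a line crossing the cell can change one of the comparisons.

Choose a sample line in each cell, and store its path and pairing. At the root, use matrix reduction. At every other cell, convert a copy of the parent's pairing. Since $\rho^\ell=O(n)$ at all depths, the total time and space are
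$$O(n^\omega)+\sum_\ell O(\rho^{2\ell})\cdot O(n+n^2/\rho^{\ell-1})=O(n^3).$$

To answer a query, descend to the leaf containing $L$ in time $O(\log n)$. Copy its pairing and convert it to that of $\pi_L$. This needs at most $n$ flips. ∎

Use Proposition 6 for $\alpha=0$, and Proposition 5 with $t=\Theta(n^\alpha)$ for $\alpha>0$. For each fixed $\alpha\in[0,1]$, we obtain a structure returning the pairing of $\pi_L$ with
$$\text{size }O(n^{3-\alpha}),\qquad\text{construction }O(n^{3-(3-\omega)\alpha}),\qquad\text{query }O(n^{1+(\omega-1)\alpha}).\tag{6}$$

## 6. Output-sensitive queries

Even for a minimal presentation, most pairs along a line may give empty intervals. We now remove most such pairs during preprocessing.

### 6.1 Small models on cells

Regard the free resolution of $M$ as a complex $C$ of vector spaces with a basis of $N=O(m)$ elements, labelled by their grades.

A *model on a cell $\Delta$* is a complex $(D,\partial)$ whose basis is a subset of that of $C$, with the same labels and degrees, such that for every $L\in\Delta$:

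- the spaces $D^L_s=\operatorname{span}\{p:\theta_L(p)\le s\}$ are subcomplexes;
- their persistent homology is isomorphic to $M^L$ in degree $0$ and vanishes in other degrees.

The complex $C$ is a model on every cell. A model on a cell is also a model on each subcell.

Write $p\preceq q$ if $\theta_L(p)\le\theta_L(q)$ for all $L\in\Delta$, and $p\sim q$ if equality always holds. These relations can be tested in constant time. In a model, $\partial_{pq}\ne0$ implies $p\preceq q$. Call a model *minimal* if $\partial_{pq}=0$ whenever $p\sim q$.

**Lemma 7.** *From a model with $n$ basis elements, one can compute in time $O(n^\omega)$ a minimal model on the same cell with at most $n$ basis elements.*

*Proof.* Call a matrix *admissible* if its $(p,q)$ entry vanishes unless $p\preceq q$. Its *diagonal blocks* are its restrictions to the classes of $\sim$. Products of admissible matrices are admissible, and their diagonal blocks multiply.

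Consider $\partial_i:D_i\to D_{i-1}$. Choose a maximal invertible submatrix in each diagonal block. Let $P$ and $Q$ be the sets of all chosen rows and columns, and write
$$\partial_i=\begin{pmatrix}E&X\\Y&Z\end{pmatrix},\qquad E=\partial_i[P,Q].$$
Write $E=E_0+E_1$, where $E_0$ consists of the diagonal blocks. Then $E_0$ is invertible and $E_0^{-1}E_1$ is nilpotent. Hence $E^{-1}=\sum_{j\ge0}(-E_0^{-1}E_1)^jE_0^{-1}$ exists and is admissible, with diagonal part $E_0^{-1}$. We have
$$\begin{pmatrix}1&0\\-YE^{-1}&1\end{pmatrix}\partial_i\begin{pmatrix}1&-E^{-1}X\\0&1\end{pmatrix}=\begin{pmatrix}E&0\\0&Z-YE^{-1}X\end{pmatrix}.$$
These changes of basis and their inverses are admissible, so they preserve the filtration for every $L\in\Delta$.

Since $\partial^2=0$ and $E$ is invertible, the complex $K^Q\xrightarrow{E}K^P$ now splits off as a direct summand. It is acyclic at every filtration value, because $E^{-1}$ is admissible. Deleting it leaves a model.

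The new $\partial_i$ is $Z-YE^{-1}X$, and the other differential is a submatrix of the old one. The diagonal blocks of the new $\partial_i$ are Schur complements of maximal invertible submatrices, so they vanish. Apply this step for $i=1$ and then for $i=2$. Choosing the submatrices, inverting $E$ and multiplying take time $O(n^\omega)$. ∎

**Lemma 8.** *Let $D$ be a minimal model on $\Delta$. Suppose that at most $\chi$ of its basis elements have a dual line crossing $\Delta$. Then for every $L\in\Delta$,*
$$\dim D\le2k(L)+4\chi.$$

*Proof.* Fix $L\in\Delta$. View $\partial$ as a square matrix on $D$. Let $\partial^0$ keep only the entries with $\theta_L(p)=\theta_L(q)$. Then $(D,\partial^0)$ is the associated graded complex $\bigoplus_s D^L_s/D^L_{s-\epsilon}$, where $s$ runs over the filtration values and $\epsilon>0$ is small.

By the long exact sequence, the homology of the summand at $s$ consists of the cokernel and the kernel of $M^L_{s-\epsilon}\to M^L_s$. Their dimensions count the bars that begin and end at $s$. Hence
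$$\dim D=\dim H(D,\partial^0)+2\operatorname{rank}\partial^0\le2k(L)+2\operatorname{rank}\partial^0.$$

Suppose $\partial_{pq}\neq0$ and neither $p^*$ nor $q^*$ crosses $\Delta$. Then $\theta(q)-\theta(p)$ is a nonnegative affine function on $\Delta$. By minimality it is not identically zero. Since $\Delta$ is relatively open, it is strictly positive everywhere on $\Delta$. So $\partial^0_{pq}=0$.

All nonzero entries of $\partial^0$ therefore lie in the union of $\chi$ rows and $\chi$ columns. Thus $\operatorname{rank}\partial^0\le2\chi$. ∎

No genericity of $L$ was used.

### 6.2 Proof of Theorem 1 for positive finite slopes

Apply Lemma 3, with $r=N$, to the multiset of dual lines of the basis elements of $C$. This takes time $O(N^2)$. Put $N_\ell=N/\rho^\ell$. At the last depth, $1/\rho<N_\ell\le1$.

Explore the tree from the root. At each explored cell $\Delta$, use Lemma 7 to compute a minimal model from the parent's model, starting with $C$. Let $n_\Delta$ be its dimension. A cell at depth $\ell$ is *terminal* if $n_\Delta\ge8N_\ell$ or if it is a leaf. Do not explore below terminal cells. The terminal cells partition $\{\sigma>0\}$.

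We need three facts.

1. *Every explored cell at depth $\ell$ has $n_\Delta\le8\rho N_\ell$.* This is clear at the root. Elsewhere it holds because the parent was not terminal.

2. *If $\Delta$ is terminal, then $n_\Delta\le4k(L)+4$ for all $L\in\Delta$.* If $n_\Delta\ge8N_\ell$, Lemma 8 gives $n_\Delta\le2k(L)+n_\Delta/2$, so $n_\Delta\le4k(L)$. At a leaf, Lemma 8 gives $n_\Delta\le2k(L)+4$.

3. *Terminal cells occur only at depths with $N_\ell\le b$.* In the first case of fact 2, $8N_\ell\le n_\Delta\le4b$. At a leaf, $N_\ell\le1\le b$.

By fact 1 and $\omega>2$, computing all the models takes time
$$\sum_\ell O(\rho^{2\ell}N_\ell^\omega)=O(N^\omega).$$

At each terminal cell $\Delta$, build the structure (6) for the labelled matrix $\partial_1$ of its model. For every $L\in\Delta$, this matrix, graded by $\theta_L$, presents $M^L$. Discard the models at nonterminal cells.

By facts 1 and 3, for fixed $\gamma\ge2$,
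$$\sum_{\Delta\text{ terminal}}n_\Delta^\gamma=O\Big(N^2\sum_{\ell:\,N_\ell\le b}N_\ell^{\gamma-2}\Big)=\begin{cases}O(m^2b^{\gamma-2})&\text{if }\gamma>2,\\O(m^2\log2b)&\text{if }\gamma=2.\end{cases}$$
The tree itself has size $O(m^2)$. Taking $\gamma=3-\alpha$ gives the size bound. Taking $\gamma=3-(3-\omega)\alpha\ge\omega$ gives the construction bound.

A query descends to its terminal cell in time $O(\log m)$, obtains the pairing there, and outputs the nonempty bars. By fact 2 and (6), the total time is $O(\log m+k^{1+(\omega-1)\alpha})$.

### 6.3 Horizontal and vertical lines

Take a minimal presentation of $M$. Choose $x^-$ below all its $x$-coordinates, and $x^+,y^+$ above all its $x$- and $y$-coordinates. For each generator $g$, of grade $(g_1,g_2)$, add the relation $g=0$ at both $(x^+,g_2)$ and $(g_1,y^+)$.

The resulting module $M'$ agrees with $M$ on $\{x<x^+,\ y<y^+\}$ and vanishes elsewhere. It has a presentation of size $O(m)$ and at most $b$ bars along any line. Build the structure of Section 6.2 for $M'$ as well.

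Consider a query line $y=h$. If $h$ is below all $y$-coordinates of the presentation of $M$, the barcode is empty. Otherwise, use binary search to find the largest such coordinate $y'\le h$. Let $y''$ be the next one, or $y^+$ if there is none.

Let $L'$ be the line through $(x^-,y')$ and $(x^+,y'')$. For every $x<x^+$, the point of $L'$ with first coordinate $x$ dominates the same grades of the presentation of $M$ as $(x,h)$. So, in $x$-coordinates, the required barcode is that of $(M')^{L'}$ with each endpoint $x^+$ replaced by $\infty$. The number of bars is the same. Vertical lines are symmetric. This completes the proof of Theorem 1. ∎

### 6.4 Proof of Corollary 2

If $\kappa\ge m$, use Theorem 1 with $\alpha=0$. Assume now that $\kappa<m$.

The coordinates of the minimal presentation span a grid of $\kappa$ points. Apply Lemma 3 to their dual lines with $r=\kappa$. At most one line crosses each leaf; split the leaf along it into three cells. We obtain $O(\kappa^2)$ uncrossed cells, searchable in time $O(\log2\kappa)$.

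On each cell, the path $\pi_L$ of the minimal presentation is constant. So are all comparisons, including equalities, between the values of $\theta_L$ at grid points. Hence a list of pairs of labels that describes the barcode at one line of a cell describes it at every line of that cell.

Store such a list for each cell. The size is $O(b\kappa^2)$, and the query time is $O(\log2\kappa+k)$. The structure of Theorem 1 with $\alpha=0$ reports bars by their labels, so it computes all the lists in time
$$O\big(m^\omega+m^2b+\kappa^2(\log m+b)\big)=O(m^\omega+m^2b).$$

If $\kappa\le m/\log m$, we may instead pad the minimal presentation to $n=\Theta(m)$ items and use Proposition 5 with $t=\Theta(m/\kappa)$. Then $\log m=O(t^{\omega-1})$, and the total time is
$$O(m^3/t^{3-\omega}+\kappa^2mt^{\omega-1})=O(m^\omega\kappa^{3-\omega}).$$

Axis-parallel lines are handled as in Section 6.3, since the grid of $M'$ has at most $4\kappa$ points. ∎

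## 7. Lower bounds

We recall two definitions from [LW15]. When all grade coordinates are distinct, the lines of the augmented arrangement are dual to the *anchors*, the joins of two incomparable grades of a minimal presentation. Each face stores one *template pair* per bar. For a finite bar, this pair consists of the join of all grades that have entered by its birth and the join of all grades that have entered by its death.

**Proposition 9.** *Over an infinite field, there are presentations of size $m$ whose augmented arrangement has size $\Omega(m^5)$ and contains $\Omega(m^3)$ distinct template pairs.*

*Proof.* Let $m=2n$. Take generator grades $g_1,\dots,g_n$ and relation grades $r_1,\dots,r_n$, each sequence increasing in $x$ and decreasing in $y$. Let every $r_u$ strictly dominate every $g_i$, and let all coordinates be algebraically independent over $\mathbb Q$. Use a Cauchy matrix, all of whose minors are nonzero. This presentation is minimal.

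Two anchors $g_i\vee g_j$ and $r_u\vee r_v$, with $i<j$ and $u<v$, span a line of positive slope. By algebraic independence, it contains no third anchor. So the arrangement has at least $\binom n2^2$ vertices in $\{\sigma>0\}$. Each is the leftmost point of some face, and each face stores $n$ distinct pairs. This proves the first claim.

Since all minors are nonzero, the $s$-th relation to enter is always paired with the $(n+1-s)$-th generator. Choose index intervals $[i,j]$ with $n+1-s$ elements and $[u,v]$ with $s$ elements. Take a generic line through points slightly above and to the right of $g_i\vee g_j$ and $r_u\vee r_v$. Its template contains $(g_i\vee g_j,\ r_u\vee r_v)$. This gives $\sum_s s(n+1-s)=\binom{n+2}3$ distinct pairs. ∎

Thus a sharper analysis of the augmented arrangement cannot give Theorem 1. Moreover, any structure that stores each of its template pairs, even once, needs cubic space.

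**Proposition 10.** *Over every field, presentations of size $m$ with fixed grades can realize $2^{\Omega(m^2)}$ different fibered barcodes. Hence any encoding needs $\Omega(m^2)$ bits in the worst case.*

*Proof.* Let $A$ be a $2n\times2n$ matrix, so $m=4n$. Give row $i$ the grade $(-i,-i)$ and column $j$ the grade $(j,2n+1-j)$. Every such $A$ is a presentation. For $a=(-i-1,-i-1)$ and $z=(l,2n+1-j)$ with $j\le l$,
$$\dim M_z-\operatorname{rank}(M_a\to M_z)=i-\operatorname{rank}A[1..i,\ j..l].$$
So the fibered barcode determines the ranks of all these submatrices.

Divide $A$ into $2\times2$ blocks, and set the blocks below the diagonal to zero. For $1\le u\le v\le n$, let $A^{uv}$ consist of block rows $1,\dots,u$ and block columns $v-u+1,\dots,v$. Its upper left part is $A^{u-1,v-1}$, which is empty if $u=1$.

Choose the blocks $(u,v)$ with $u\le v$ in row-major order. Choose each so that the Schur complement of $A^{u-1,v-1}$ in $A^{uv}$ is either
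$$\begin{pmatrix}1&0\\0&1\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
according to a freely chosen bit. Inductively every $A^{uv}$ is invertible, so the process is well defined.

Deleting the last row and column of $A^{uv}$ leaves an invertible matrix exactly in the first case. The fibered barcode therefore determines all $n(n+1)/2$ bits. ∎

It remains open whether query time $O(\log m+k)$ is possible with size $O(m^{3-\delta})$ for some $\delta>0$.

## References

- **[BLL23]** U. Bauer, F. Lenzen, M. Lesnick. Efficient two-parameter persistence computation via cohomology. SoCG 2023. arXiv:2303.11193.
- **[CDMW23]** N. Clause, T. K. Dey, F. Mémoli, B. Wang. Meta-diagrams for 2-parameter persistence. SoCG 2023. arXiv:2303.08270.
- **[CEM06]** D. Cohen-Steiner, H. Edelsbrunner, D. Morozov. Vines and vineyards by updating persistence in linear time. SoCG 2006, 119–126.
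- **[Ch86]** B. Chazelle. Filtering search: a new approach to query-answering. SIAM J. Comput. 15 (1986).
- **[Ch93]** B. Chazelle. Cutting hyperplanes for divide-and-conquer. Discrete Comput. Geom. 9 (1993), 145–158.
- **[DLM26]** T. K. Dey, M. Lavrenko, S. Mukherjee. An optimal algorithm for computing minimal homology presentation and resolution in 2-parameter. arXiv:2612.05934.
- **[DPS17]** J.-G. Dumas, C. Pernet, Z. Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. J. Symbolic Comput. 83 (2017). arXiv:1601.01798.
- **[FK19]** U. Fugacci, M. Kerber. Chunk reduction for multi-parameter persistent homology. SoCG 2019.
- **[LW15]** M. Lesnick, M. Wright. Interactive visualization of 2-D persistence modules. arXiv:1512.00180.
- **[LW25]** M. Lesnick, M. Wright. Fast queries of fibered barcodes. arXiv:2511.05837.
- **[MP21]** D. Morozov, A. Patel. Output-sensitive computation of generalized persistence diagrams for 2-filtrations. arXiv:2112.03980.
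- **[MS25]** D. Morozov, P. Skraba. Persistent (co)homology in matrix multiplication time. SoCG 2025.
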